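\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\subjclass[2020]{35R35, 35K65}
\keywords{Thin-film equation, porous-medium equation, support propagation,
waiting times, monotonicity formula}

\begin{document}

\title[Short Proofs of Optimal Propagation Bounds]{Free Boundary Propagation of a
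Thin-Film Equation with Nonlinear Diffusion: Short Proofs of the Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Utley's upper and lower bounds on waiting
times for the thin-film equation with an additional porous-medium term. All lower
bounds come from one local mass estimate and an induction over dyadic balls. The
upper bound rests on a weighted entropy monotonicity formula of Fischer's type,
which is not quoted but proved. Writing the thin-film operator as an average of
one-dimensional operators, we reduce that formula to a few explicit identities and
Jensen's inequality, with one computation for all dimensions and all mobility
exponents $n\in[2,3)$. The restriction $m>4/3$ in three dimensions is no longer
needed.
\end{abstract}

\maketitle

\section{Introduction}

The thin-film equation
\begin{equation}\label{tfe}\tag{TFE}
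u_t+\diver(u^n\nabla\Delta u)=0
\end{equation}
and the porous-medium equation
\begin{equation}\label{pme}\tag{PME}
u_t-\Delta(u^m)=0
\end{equation}
both spread a droplet at finite speed, each according to its own scaling law. The
two mechanisms compete in
\begin{equation}\label{tfpm}\tag{TFPM}
u_t+\diver(u^n\nabla\Delta u-u^{m-1}\nabla u)=0,
\end{equation}
a model for a liquid film under cut-off van der Waals forces which goes back to
Bertozzi and Pugh \cite{BP}. For weak slippage, Utley \cite{U} recently answered
three questions about its free boundary:
\begin{enumerate}
\item Does the support move at finite speed?
\item How long does it take to arrive at a given point?
\item How flat must the initial datum be for a dry ball touching its support to
stay dry for a while?
\end{enumerate}
The purpose of this paper is to prove all of these results by a shorter and more
elementary route. No result on \eqref{tfe}, \eqref{pme} or \eqref{tfpm} is used.

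\subsection{Definitions and Statements of Main Results}

We consider the Cauchy problem on $\R^d$ under the standing assumptions
\begin{gather}
u_0\in H^1(\R^d),\qquad u_0\ge0,\qquad u_0\not\equiv0,\qquad
\supp u_0\text{ is compact},\label{A1}\tag{A1}\\
d\in\{1,2,3\},\qquad 2\le n<3,\qquad 1<m<2.\label{A2}\tag{A2}
\end{gather}
The following abbreviations are fixed throughout:
\[
a=\frac{n-1}{2}\in\Big[\frac12,1\Big),\qquad k=a+2=n+1-a,\qquad
(j_1,q_1)=(n+2,6),\qquad (j_2,q_2)=(m+1,4),
\]
and $v_i=u^{j_i/q_i}$. Note that $2<j_i<5$, $\max\{j_i,d\}<q_i$ and $j_iq_i\le30$.
To have a class which is closed under rescaling, we allow coefficients in front of
the two operators. Local spaces refer to bounded subsets of $[0,\infty)\times\R^d$.

\begin{defn}\label{def-sol}
A non-negative function
$u\in L^\infty(\R_+;H^1\cap L^1(\R^d))\cap C([0,\infty);L^1_\loc(\R^d))$ is a
\emph{solution with coefficients $\lambda_1,\lambda_2>0$} if the following hold.
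\begin{enumerate}
\item For every ball $B$ and $T>0$ we have $u_t\in L^2(0,T;W^{1,4}(B)')$. For every
$\varphi\in L^2(0,T;W^{1,\infty}(\R^d))$ with compact support,
\begin{equation}\label{weak}
\int_0^T\langle u_t,\varphi\rangle=\int_0^T\!\!\int_{\{u(t)>0\}}
\big(\lambda_1u^n\nabla\Delta u-\lambda_2u^{m-1}\nabla u\big)\cdot\nabla\varphi ,
\end{equation}
the right side being a Lebesgue integral.
\item $\nabla u^{k/4}\in L^4_\loc$, and $D^2u^{k/2},\ \nabla u^{(m-a)/2},\
\nabla\Delta u^{(n+2)/2}\in L^2_\loc$.
\item For all non-negative $\zeta\in C_c^\infty(\R^d)$ and all $0\le t_0\le t_1$,
\begin{equation}\label{energy}
\begin{split}
\int\zeta^6|\nabla u|^2\,\Big|_{t_0}^{t_1}
&+c_*\sum_{i=1}^2\lambda_i\int_{t_0}^{t_1}\!\!\int\zeta^6|\nabla v_i|^{q_i}\\
&\le C_*\int_{t_0}^{t_1}\!\!\int
\lambda_1\big(|\nabla\zeta|^6+\zeta^3|D^2\zeta|^3\big)u^{n+2}
+\lambda_2\,\zeta^2|\nabla\zeta|^4u^{m+1},
\end{split}
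\end{equation}
where $c_*,C_*>0$ depend only on $(n,m,d)$.
\end{enumerate}
A \emph{solution of \eqref{tfpm}} is a solution with $\lambda_1=\lambda_2=1$ and
$u(0)=u_0$.
\end{defn}

\begin{remark}
Every strongly energy dissipating solution in the sense of
\cite[Definition 1.1]{U} is a solution of \eqref{tfpm} in this sense. Indeed, the
exponent $p=4$ is admissible there because $n<3$, and continuity in time follows
from Rellich's theorem. Inequality \eqref{energy} is the energy estimate assumed
there, with two non-negative terms dropped. Property (2) says that dissipation terms
in that estimate, and in the entropy estimate with $\alpha=-a\in(-1,2-n)$, are
finite, which holds because $H^1\subset L^6_\loc$. As in \cite{U}, the results
concern any given solution. We do not address existence.
\end{remark}

\begin{defn}
For $x_0\in\R^d$ let $R_0(x_0)=\dist(x_0,\supp u_0)$ and
\[
T_r(x_0)=\inf\Big\{t>0:\int_{B_r(x_0)}u(t)>0\Big\},\qquad
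T_w(x_0)=\lim_{r\downarrow0}T_r(x_0)=\sup_{r>0}T_r(x_0).
\]
The solution has \emph{finite speed of propagation} if $T_r(x_0)>0$ whenever
$0<r<R_0(x_0)$.
\end{defn}

In the following statements $u$ is a solution of \eqref{tfpm}, \eqref{A1} and
\eqref{A2} are in force, and $c_1,c_2,c_3>0$ depend only on $(n,m,d)$. We omit
the argument $x_0$ where it is clear, and put
\begin{equation}\label{tau}
M=\|u_0\|_{L^1},\qquad
\tau(R)=\min\big\{M^{-n}R^{dn+4},\,M^{1-m}R^{d(m-1)+2}\big\}.
\end{equation}

\begin{thm}\label{thm-fsop}
The solution $u$ has finite speed of propagation.
\end{thm}

\begin{thm}\label{thm-lower}
For every $x_0\notin\supp u_0$,
\begin{equation}\label{lower}
T_w\ge T_{R_0}+c_1\tau(R_0).
\end{equation}
Let $\sigma=\max\{\frac8n,\frac4{m-1}\}$. If, for some $\kappa,r_0\in(0,\infty)$,
\begin{equation}\label{flat}
\sup_{r\le r_0}\ r^{2-d-\sigma}\int_{B_{R_0+r}\setminus B_{R_0}}|\nabla u_0|^2
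\le\kappa^2,
\end{equation}
then, with $H=\kappa^2r_0^{d+\sigma}+\|u\|_{L^\infty_tL^2_x}^2$,
\begin{equation}\label{wait}
T_{R_0}\ge c_2\min\Big\{r_0^{4+\frac{dn}2}H^{-\frac n2},\
r_0^{2+\frac{d(m-1)}2}H^{\frac{1-m}2}\Big\}>0.
\end{equation}
\end{thm}

\begin{col}\label{col}
Let $t^*=c_1M^{\frac{2(n+2-2m)}{d(n+1-m)+2}}$. For all $x_0\in\R^d$ and $t>0$, the
support of $u(t)$ lies in the open ball about $x_0$ of radius
$R_0+\diam(\supp u_0)+\ell(t)$, where
\[
\ell(t)=\begin{cases}(c_1^{-1}M^nt)^{\frac1{dn+4}},&t\le t^*,\\
(c_1^{-1}M^{m-1}t)^{\frac1{d(m-1)+2}},&t>t^*.\end{cases}
\]
\end{col}

\begin{thm}\label{thm-upper}
For every $x_0\notin\supp u_0$,
\[
T_w\le c_3\,\tau\big(R_0+\diam(\supp u_0)\big).
\]
\end{thm}

These are Theorems 1.6 and 1.7, Corollary 1.9 and Theorem 1.10 of \cite{U}. The
last of them is proved there under the additional assumption that $m>4/3$ if $d=3$.

\subsection{Discussion of Results}

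For \eqref{pme}, propagation can be studied by comparison; see \cite{V}. For
\eqref{tfe} with $n\in[2,3)$, upper bounds on the speed were obtained by energy
methods in \cite{B,HS,G1}, and waiting time phenomena in \cite{DGG,G2,DF}. The
matching lower bounds on the speed are due to Fischer \cite{F1,F2,F3}. Equation
\eqref{tfpm} with $n<2$ was treated in \cite{DGS}. For $n\in[2,3)$, the only proof
of the results above that we know of is the one in \cite{U}.

That proof derives Theorems \ref{thm-fsop} and \ref{thm-lower} from local $L^1$-
and $L^2$-estimates, closed by a two-stage absorption lemma and inserted into a
Stampacchia lemma with several weights. We use a single estimate, which needs only
Morrey's inequality and a high power of the cut-off function, a classical device.
We then pass from a ball to the ball of half the radius. This scheme is the
``propagation of degeneracy'' of De Nitti and Fischer \cite{DF}. They propagate
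both the mass and a time-weighted energy, whereas here the mass suffices.

The real difficulty lies in Theorem \ref{thm-upper}. Its core is the monotonicity
of a weighted entropy $\int|x-x_0|^\gamma u^{1+\alpha}$. In \cite{U}, the
fourth-order part of this formula and its justification for weak solutions are
imported from \cite{F1,F2,F3}, where the ranges $n<32/11$ and $n\ge32/11$ are
covered in different papers. We prove the formula from scratch in Section
\ref{sec-entropy}. The idea of such a formula is Fischer's, and turning it into
finite-time blow-up goes back to Chipot and Sideris \cite{CS}. We also claim no
originality for the exponents: weights with $\gamma\le-d$ are those of \cite{F1}
and, as we recall, $\alpha=(1-n)/2$ is used in \cite{F3} for $n$ close to $3$.
Our contribution is the short derivation. We compute along lines and average over
their direction, and the one term without a sign is removed by a Rellich--Pohozaev
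identity. We are not aware of an earlier use of this averaging for the present
purpose.

Finally, we estimate the far part of the entropy by the conserved mass, not by the
growing radius of the support. This makes the case distinctions around $t^*$ in
\cite{U} unnecessary. The initial lower bound for the entropy comes from the decay
of the energy, which is why the condition $m>4/3$ disappears.

\subsection{Layout of the Paper \& Prerequisites}

\begin{itemize}
\item Section \ref{sec-mass} contains the local mass estimate and the resulting
criterion for $u$ to vanish.
\item Section \ref{sec-entropy} contains the monotonicity formula.
\item Section \ref{sec-lower} proves Theorems \ref{thm-fsop} and \ref{thm-lower}
and Corollary \ref{col}.
\item Section \ref{sec-upper} proves Theorem \ref{thm-upper}.
\end{itemize}
Unless stated otherwise, $c,C>0$ depend only on $(n,m,d)$, and in particular not on
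$\lambda_1,\lambda_2$. We use Morrey's inequality in the form
$\|f\|_{L^\infty}\le C\|\nabla f\|_{L^q}$ for $q\in\{4,6\}$ and
$f\in W^{1,q}(\R^d)$ vanishing outside $B_2$.

\medskip\noindent\emph{Scaling.}
If $u$ solves \eqref{tfpm}, then
\begin{equation}\label{scale}
h^{-1}u(t_0+Tt,\,x_0+rx)\quad\text{is a solution with}\quad
\lambda_1=Th^nr^{-4},\quad\lambda_2=Th^{m-1}r^{-2},
\end{equation}
with the same $c_*,C_*$.

\medskip\noindent\emph{Averaging over directions.}
A prime denotes the derivative $\omega\cdot\nabla$ in a direction
$\omega\in S^{d-1}$, and $\E$ denotes the mean over $\omega$. The classical formula
\begin{equation}\label{moments}
\E[\omega_i\omega_j\omega_p\omega_q]
=\frac{\delta_{ij}\delta_{pq}+\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp}}{d(d+2)}
\qquad\text{gives}\qquad
\nabla\varphi\cdot\nabla\Delta u=\frac{d(d+2)}3\,\E[\varphi'u'''].
\end{equation}

\medskip\noindent\emph{Regularity.}
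By lower semicontinuity, the $H^1$- and $L^1$-bounds on $u(t)$ hold for every $t$.
We have $u\in L^\infty_tL^6_\loc$, and $\nabla v_i\in L^{q_i}_\loc$ by
\eqref{energy}. Hence $\nabla u=\frac6{n+2}u^{(4-n)/6}\nabla v_1$ belongs to
$L^2_\loc(L^4_\loc)$. For $w=u^{(n+2)/2}=v_1^3$, both $\nabla w$ and
$\Delta\nabla w$ lie in $L^2_\loc$. Interior elliptic regularity and $d\le3$ give
\begin{equation}\label{w}
w\in L^2_\loc(H^3_\loc)\subset L^2_\loc(C^1_\loc).
\end{equation}
So, for a.e.\ $t$, the function $u(t)$ is continuous, and it is of class
$C^1\cap H^3_\loc$ in the open set $\Omega_t=\{u(t)>0\}$. Property (2) gives
\begin{equation}\label{int}
\mathbf 1_{\{u>0\}}u^k\Theta^2,\quad\mathbf 1_{\{u>0\}}u^{m-a-2}|\nabla u|^2\ \in L^1_\loc,
\qquad\text{where}\quad\Theta=1+\frac{|\nabla u|^2}{u^2}+\frac{|D^2u|}{u}.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on
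$[1,\infty)$. The next lemma disposes of all boundary terms on $\partial\Omega_t$.

\begin{lemma}\label{lem-ibp}
The following holds for a.e.\ $t$. Let $V\in W^{1,1}_\loc(\Omega_t;\R^d)$ vanish
outside a bounded set, let $\diver V\in L^1(\Omega_t)$, and let
$|V|/(u^k\Theta^{3/2})$ be bounded. Then $\int_{\Omega_t}\diver V=0$.
\end{lemma}

\begin{proof}
The field $\chi(u/\eps)V$ has compact support in $\Omega_t$, so
$\int\chi(u/\eps)\diver V=-\int V\cdot\nabla[\chi(u/\eps)]$. Since
$|\nabla[\chi(u/\eps)]|\le C\,\mathbf 1_{\{0<u<\eps\}}\Theta^{1/2}$, the right side
tends to zero with $\eps$ by \eqref{int}.
\end{proof}

\begin{lemma}\label{lem-ode}
Let $\theta,\gamma>0$, and let $f$ be a positive monotone function on an interval
with $|f(t_1)-f(t_0)|\ge\gamma\int_{t_0}^{t_1}f^{1+\theta}$ whenever $t_0<t_1$. Then
$|f(t_1)^{-\theta}-f(t_0)^{-\theta}|\ge\gamma\theta(t_1-t_0)$.
\end{lemma}

\begin{proof}
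The function $f^{-\theta}$ is monotone, and its derivative has modulus at least
$\gamma\theta$ almost everywhere.
\end{proof}

\section{Evolution of the Local Mass}\label{sec-mass}

We first show that little mass can enter a ball when both coefficients are small.
Repeating this on smaller and smaller balls then forces the solution to vanish.

\begin{lemma}\label{lem-mass}
Let $u$ be a solution with coefficients $\lambda_1,\lambda_2\le1$ such that
$\sup_{t\le1}\int_{B_1}u(t)\le1$ and $\int_{B_1}|\nabla u(0)|^2\le1$. Then
\[
\sup_{t\le1}\int_{B_{1/2}}u(t)\le\int_{B_1}u(0)+C\max\{\lambda_1,\lambda_2\}^{1/5}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the dissipation is bounded.} Take $\eta\in C_c^\infty(B_1;[0,1])$
with $\eta=1$ on $B_{3/4}$. For a.e.\ $t\le1$, the quantities
\[
D_i=\int\eta^{30}|\nabla v_i|^{q_i},\qquad I_i=\int\eta^{30-q_i}u^{j_i},\qquad
N_i=\sup_x\eta^{30}u^{j_i}
\]
are finite. Morrey's inequality for $\eta^{30/q_i}v_i$ gives $N_i\le C(D_i+I_i)$.
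Since $j_iq_i\le30$, we have $30-q_i\ge30(1-1/j_i)$, and so
$I_i\le N_i^{1-1/j_i}\int_{B_1}u\le N_i^{1-1/j_i}$. By Young's inequality,
\begin{equation}\label{NI}
N_i\le C(D_i+1),\qquad I_i\le C(D_i+1)^{1-1/j_i}.
\end{equation}
For $\zeta=\eta^5$, the right side of \eqref{energy} on $[0,1]$ is at most
$C\sum_i\lambda_i\int_0^1I_i$. We absorb it using \eqref{NI} and Young's
inequality, and obtain
\begin{equation}\label{diss}
\lambda_i\int_0^1(D_i+1)\dd t\le C,\qquad i=1,2.
\end{equation}

\emph{Step 2: the flux is small.} Take $\phi\in C_c^\infty(B_{3/4};[0,1])$ with
$\phi=1$ on $B_{1/2}$. In $\Omega_t$ we have the identity behind the usual weak
formulation of \eqref{tfe} (cf.\ \cite{DPGG}):
\begin{align*}
u^n\phi'u'''={}&\Big[\phi'u^nu''-\tfrac n2\phi'u^{n-1}(u')^2-\phi''u^nu'\Big]'\\
&+\phi'''u^nu'+\tfrac{3n}2\phi''u^{n-1}(u')^2+\tfrac{n(n-1)}2\phi'u^{n-2}(u')^3 .
\end{align*}
The second line is bounded by
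$C(u^{n+1}+u^{n-2}|\nabla u|^3)\le C(u^{n+1}+u^{n/2}|\nabla v_1|^3)$. Average over
$\omega$. By \eqref{moments}, the left side becomes a multiple of the integrable
function $u^n\nabla\phi\cdot\nabla\Delta u$. The bracket yields $\diver V$ with
$|V|\le Cu^{n+1}\Theta$. As $u(t)$ is locally bounded and $n+1\ge k$, Lemma
\ref{lem-ibp} applies. Therefore, by \eqref{NI},
\[
\Big|\int_{\Omega_t}u^n\nabla\Delta u\cdot\nabla\phi\Big|
\le C\Big(N_1^{\frac{n+1}{n+2}}+N_1^{\frac n{2(n+2)}}D_1^{\frac12}\Big)
\le C(D_1+1)^{1-1/j_1}.
\]
Also $|\int u^{m-1}\nabla u\cdot\nabla\phi|=\frac1m|\int u^m\Delta\phi|
\le C(D_2+1)^{1-1/j_2}$. Now \eqref{weak}, H\"older's inequality and \eqref{diss}
give, for $t\le1$,
\[
\int\phi u(t)-\int\phi u(0)\le C\sum_i\lambda_i\int_0^1(D_i+1)^{1-1/j_i}
\le C\sum_i\lambda_i^{1/j_i}.
\]
Since $j_i<5$, the claim follows.
\end{proof}

Put $\nu=\sigma/2=\max\{\frac4n,\frac2{m-1}\}$ and $\delta=2^{-d-\nu-1}$.

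\begin{lemma}\label{lem-vanish}
There is $c_0=c_0(n,m,d)>0$ with the following property. Let $u$ solve
\eqref{tfpm}, let $U\subset\R^d$ be open, and let $t_0\ge0$ and $\rho,h>0$. Suppose
that, for all $x\in U$, $t\ge t_0$ and $r\le\rho$,
\begin{equation}\label{hyp}
\rho^{-d}\int_{B_\rho(x)}u(t)\le h,\qquad
r^{-d}\int_{B_r(x)}u(t_0)+\Big(r^{2-d}\int_{B_r(x)}|\nabla u(t_0)|^2\Big)^{\frac12}
\le\delta h\Big(\frac r\rho\Big)^\nu .
\end{equation}
Then $u(t)=0$ a.e.\ in $U$ for $t_0\le t\le t_0+T$, where
$T=c_0\min\{\rho^4h^{-n},\rho^2h^{1-m}\}$.
\end{lemma}

\begin{proof}
Choose $c_0\le1$ with $Cc_0^{1/5}\le\delta$, where $C$ is the constant of Lemma
\ref{lem-mass}. Fix $x\in U$, and let $\rho_l=2^{-l}\rho$ and $h_l=2^{-l\nu}h$. We
claim that
\begin{equation}\label{ind}
\rho_l^{-d}\int_{B_{\rho_l}(x)}u(t)\le h_l\qquad
\text{for }t_0\le t\le t_0+T,\quad l=0,1,2,\dots
\end{equation}
For $l=0$ this is assumed. If it holds for $l$, consider
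$\tilde u(t,\xi)=h_l^{-1}u(t_0+Tt,x+\rho_l\xi)$. Because $n\nu\ge4$ and
$(m-1)\nu\ge2$, its coefficients \eqref{scale} are at most $c_0$. By \eqref{hyp}
and \eqref{ind}, Lemma \ref{lem-mass} applies and gives
$\int_{B_{1/2}}\tilde u(t)\le2\delta=2^{-d-\nu}$ for $t\le1$. This is \eqref{ind}
for $l+1$. Since $h_l\to0$, the function $u(t)$ vanishes at each of its Lebesgue
points in $U$.
\end{proof}

\section{Lower Bounds on Entropy Production}\label{sec-entropy}

This section proves the monotonicity formula. The exponent $a$ is chosen so that
the mixed terms cancel in Step 1. The weight $|x|^{-d}$ is chosen so that the
tangential derivatives of $u$ drop out of the term $\E[\psi''P^2]$ in Step 3.

\begin{lemma}\label{lem-mono}
Let $u$ be a solution with coefficients $\lambda_1,\lambda_2$. Suppose that, for
$t_0\le t\le t_1$, the supports of $u(t)$ lie in a fixed compact subset of
$\R^d\setminus\{0\}$. Then $y(t)=\int|x|^{-d}u(t)^{1-a}\dd x$ satisfies
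\begin{equation}\label{mono}
y(t_1)-y(t_0)\ge c\int_{t_0}^{t_1}\!\!\int
\lambda_1|x|^{-d-4}u^{n+1-a}+\lambda_2|x|^{-d-2}u^{m-a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R^d)$ equal $|x|^{-d}$ near that compact set. All spatial
integrals below are over $\Omega_t$, where
\begin{equation}\label{psi}
\begin{gathered}
\nabla\psi=-d|x|^{-d-2}x,\qquad
D^2\psi=d|x|^{-d-2}\Big((d+2)\frac{x\otimes x}{|x|^2}-\mathrm{Id}\Big),\\
\Delta\psi=2d|x|^{-d-2},\qquad\Delta^2\psi=8d(d+2)|x|^{-d-4}.
\end{gathered}
\end{equation}

\emph{Step 1: the entropy identity.} Let $f_\eps(r)=r^{-a}\chi(r/\eps)$, extended
by zero, and let $\Phi_\eps(r)=\int_0^rf_\eps$. The function $f_\eps(u)$ is a smooth
Lipschitz function of $w$. By \eqref{w}, $\psi f_\eps(u)$ is therefore admissible in
\eqref{weak}. Moreover,
\[
\int\psi\,\Phi_\eps(u)\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\langle u_t,\psi f_\eps(u)\rangle .
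\]
To see this, let $J$ be an even spatial mollifier. The identity holds with $J*u$ on
the left and the test function $J*(\psi f_\eps(J*u))$ on the right. As $J$ tends to
the Dirac mass, this test function converges to $\psi f_\eps(u)$ in
$L^2(W^{1,4})$, because $u\in L^2_\loc(W^{1,4}_\loc)$ and the derivative of $f_\eps$
is bounded and continuous. The left side converges because $\Phi_\eps$ is Lipschitz.

Put $S=uu''-\frac12(u')^2$, so that $S'=uu'''$. The function
$X_\eps=u^{n-1}(\psi f_\eps(u))'$ has compact support in $\Omega_t$. Hence
\eqref{moments} gives
\[
\int u^n\nabla\Delta u\cdot\nabla(\psi f_\eps(u))=\frac{d(d+2)}3\,\E\int X_\eps S'
=-\frac{d(d+2)}3\,\E\int X_\eps'S .
\]
Since $n-1=2a$, on $\{u>\eps\}$ we have $X_\eps=u^a\psi'-\psi(u^a)'$, and thus
$X_\eps'=u^a\psi''-\psi(u^a)''$. For $l=0,1,2$, the $l$-th derivative of $f_\eps$ is
bounded by $Cr^{-a-l}$ uniformly in $\eps$. So $|X_\eps'S|$ is bounded by a fixed
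multiple of $u^k\Theta^2$. Likewise, the second-order term in \eqref{weak} is bounded
by a fixed multiple of $u^{m-a}+u^{m-a-2}|\nabla u|^2$. By \eqref{int} and dominated
convergence,
\begin{equation}\label{id}
\frac{y(t_1)-y(t_0)}{1-a}=\int_{t_0}^{t_1}\Big(\frac{d(d+2)}3\lambda_1Q_1+\lambda_2Q_2\Big)\dd t,
\end{equation}
where
\[
Q_1=\E\int\big(\psi(u^a)''-u^a\psi''\big)S,\qquad
Q_2=\int a\psi u^{m-a-2}|\nabla u|^2-\frac{\nabla u^{m-a}\cdot\nabla\psi}{m-a}.
\]
As $u^{m-a}\in W^{1,1}_\loc(\R^d)$ for a.e.\ $t$, we get
$Q_2\ge\frac{2d}{m-a}\int|x|^{-d-2}u^{m-a}$. It remains to bound $Q_1$ at a.e.\ fixed
time. Each derivative integrated below satisfies the hypotheses of Lemma
\ref{lem-ibp}, by \eqref{int}.

\emph{Step 2: computation along a line.} Let
\[
b=2a-1\in[0,1),\qquad P=\frac{u'}u,\qquad
G=\frac{(u^a)''}{au^a}=\frac{u''}u-(1-a)P^2 .
\]
Then $P'=G-aP^2$, and
\begin{align*}
\psi(u^a)''S&=a\psi u^k\big(G^2-\tfrac b2GP^2\big),\\
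(\psi u^kP^3)'&=u^k\big(\psi'P^3+3\psi GP^2+2(1-a)\psi P^4\big),\\
u^aS&=\tfrac1k(u^k)''-\big(a+\tfrac32\big)u^kP^2 .
\end{align*}
The second identity and $a<1$ show that
$-\int\psi u^kGP^2\ge\frac13\int u^k\psi'P^3$. Integrating
$(\psi''(u^k)'-\psi'''u^k)'$ shows that $\int\psi''(u^k)''=\int\psi''''u^k$.
Consequently,
\begin{equation}\label{line}
Q_1\ge\int u^k\,\E\Big[a\psi G^2+\frac{ab}6\psi'P^3+\Big(a+\frac32\Big)\psi''P^2
-\frac1k\psi''''\Big].
\end{equation}

\emph{Step 3: averaging.} Introduce on $\Omega_t$ the finite measure
$\mathrm d\mu=|x|^{-d-4}u^k\dd x$ and the functions
\[
s=\frac{x\cdot\nabla u}u,\qquad z=\frac{|x|^2|\nabla u|^2}{u^2},\qquad
g=|x|^2\,\E[G]=\frac1d\Big(\frac{|x|^2\Delta u}u-(1-a)z\Big).
\]
By $\E[G^2]\ge\E[G]^2$, \eqref{moments} and \eqref{psi},
\begin{align*}
|x|^{d+4}\,\E[\psi G^2]&\ge g^2,&
|x|^{d+4}\,\E[\psi'P^3]&=-\frac{3sz}{d+2},\\
|x|^{d+4}\,\E[\psi''P^2]&=\frac{2dz+2d\big((d+2)s^2-z\big)}{d(d+2)}=2s^2,&
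|x|^{d+4}\,\E[\psi'''']&=24 .
\end{align*}
Thus \eqref{line} becomes
\begin{equation}\label{avg}
Q_1\ge\int\Big[ag^2-\frac{ab}{2(d+2)}\,sz+(2a+3)s^2-\frac{24}k\Big]\dd\mu .
\end{equation}

\emph{Step 4: two divergence identities.} The Rellich--Pohozaev field
$W=2(x\cdot\nabla u-u)\nabla u-|\nabla u|^2x$ has
$\diver W=2(x\cdot\nabla u-u)\Delta u-d|\nabla u|^2$. The three quantities
$\diver W$, $W\cdot\nabla u/u$ and $W\cdot x/|x|^2$ therefore equal $u^2/|x|^2$ times
\[
2(s-1)\big(dg+(1-a)z\big)-dz,\qquad(s-2)z,\qquad2s(s-1)-z,
\]
respectively. Adding them with the factors $1$, $a$ and $-(d+2)$ gives the first of
the identities
\begin{align*}
\diver\big(|x|^{-d-2}u^aW\big)&=|x|^{-d-4}u^k\big[(2-a)sz+2(s-1)\big(dg-(d+2)s\big)\big],\\
\diver\big(|x|^{-d-4}u^kx\big)&=|x|^{-d-4}u^k\,[ks-4].
\end{align*}
Both integrate to zero. We use the first to eliminate $sz$ from \eqref{avg}. With
$\beta=b/(2-a)\in[0,1)$, this yields
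\[
Q_1\ge\int\Big[ag^2+a\beta(s-1)\Big(\frac{d}{d+2}\,g-s\Big)+(2a+3)s^2-\frac{24}k\Big]\dd\mu .
\]
Completing the square in $g$ and using $\frac d{d+2}\le1$, we find
$Q_1\ge\int F(s)\dd\mu$, where
\[
F(s)=(2a+3)s^2-\frac{24}k-a\beta s(s-1)-\frac{a\beta^2}4(s-1)^2 .
\]
This parabola is convex, since $2a+3>\frac54a$. By the second identity, the
$\mu$-mean of $s$ is $4/k$. Jensen's inequality gives
$Q_1\ge F(4/k)\,\mu(\Omega_t)$. Finally, $\beta(\frac4k-1)=\frac bk$ and
$16(2a+3)-24k=8a$, so
\[
F\Big(\frac4k\Big)=\frac a{k^2}\Big(8-4b-\frac{b^2}4\Big)\ge\frac{15a}{4k^2}>0 .
\]
Inserting the bounds for $Q_1$ and $Q_2$ into \eqref{id} proves \eqref{mono}.
\end{proof}

\section{Proofs of the Main Results: Bounding \texorpdfstring{$T_w$}{Tw} from Below}
\label{sec-lower}

All results of this section are applications of Lemma \ref{lem-vanish}.

\begin{proof}[Proof of Theorem \ref{thm-fsop}]
For the moment, define $\tau$ by \eqref{tau} with $M=\sup_t\|u(t)\|_{L^1}$. Suppose
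that $u(t_0)=0$ in $B_R(x_0)$. Then \eqref{hyp} holds with $U=B_{R/2}(x_0)$,
$\rho=R/2$ and $h=M\rho^{-d}$. For these values $T=c_0\tau(R/2)\ge c_1\tau(R)$,
where $c_1=2^{-dn-4}c_0$. Hence
\begin{equation}\label{half}
u(t_0)=0\text{ in }B_R(x_0)\quad\Longrightarrow\quad
u(t)=0\text{ in }B_{R/2}(x_0)\ \text{ for }t_0\le t\le t_0+c_1\tau(R).
\end{equation}
Taking $t_0=0$, $x_0=x$ and $R=R_0(x)$, we see that
\begin{equation}\label{supp}
t>0,\quad x\in\supp u(t)\quad\Longrightarrow\quad c_1\tau(R_0(x))<t .
\end{equation}
In particular, $T_r(x_0)\ge c_1\tau(R_0(x_0)-r)>0$ for $r<R_0(x_0)$.

By \eqref{supp}, the support also stays bounded on bounded time intervals. Testing
\eqref{weak} with a function equal to one near the support shows that mass is
conserved. So $M=\|u_0\|_{L^1}$, in agreement with \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
For \eqref{lower} we may assume that $T_{R_0}<\infty$. By continuity in time,
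$u(T_{R_0})=0$ in $B_{R_0}(x_0)$. Then \eqref{half} gives
$T_w\ge T_{R_0/2}\ge T_{R_0}+c_1\tau(R_0)$.

Now assume \eqref{flat}, and let $x\in U:=B_{R_0}(x_0)$ and $r\le r_0$. Since
$B_r(x)\subset B_{R_0+r}(x_0)$ and $u_0=0$ in $U$,
\[
\Big(r^{2-d}\int_{B_r(x)}|\nabla u_0|^2\Big)^{1/2}\le\kappa r^\nu .
\]
By Poincar\'e's inequality, the means of $u_0$ over $B_r(x)$ and $B_{r/2}(x)$
differ by at most $C\kappa r^\nu$. The mean over a small enough ball about $x$ is
zero, so summing over dyadic radii gives $r^{-d}\int_{B_r(x)}u_0\le C\kappa r^\nu$.
Furthermore, $r_0^{-d}\int_{B_{r_0}(x)}u(t)\le Cr_0^{-d/2}\|u\|_{L^\infty_tL^2_x}$.
Thus \eqref{hyp} holds with $t_0=0$, $\rho=r_0$ and $h=Cr_0^{-d/2}H^{1/2}$ for $C$
large enough. Lemma \ref{lem-vanish} gives
$T_{R_0}\ge c_0\min\{r_0^4h^{-n},r_0^2h^{1-m}\}$, which is \eqref{wait}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col}]
The inverse function of $c_1\tau$ is the maximum of the two expressions in the
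definition of $\ell$. They agree at $t=t^*$, and the first has the smaller exponent,
so this maximum is $\ell$. By \eqref{supp}, every $x\in\supp u(t)$ satisfies
$R_0(x)<\ell(t)$. The triangle inequality completes the proof.
\end{proof}

\section{Proofs of the Main Results: Bounding \texorpdfstring{$T_w$}{Tw} from Above}
\label{sec-upper}

We rescale so that the dominant operator has coefficient one. The entropy then
reaches a definite size within a fixed time, and blows up soon afterwards unless the
support has arrived at $x_0$.

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Let $L=R_0+\diam(\supp u_0)$. Apply \eqref{scale} with $t_0=0$, $r=L$, $h=ML^{-d}$
and $T=\tau(L)$, and call the rescaled solution $u$ again. It has mass one and
$\max\{\lambda_1,\lambda_2\}=1$. Its initial support lies in $\overline{B_1}$, and
\eqref{supp} shows that $\supp u(t)\subset B_2$ for $t\le c_1$. We have to prove
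that its waiting time $T_w$ at the origin is at most $C$, and may assume that
$T_w>c_1$. Fix $i$ with $\lambda_i=1$, and write $(j,q,v)=(j_i,q_i,v_i)$. Lemma
\ref{lem-mono} applies on every compact subinterval of $[0,T_w)$, so $y$ is finite
and non-decreasing on $[0,T_w)$.

\emph{Step 1: the entropy at time $c_1$.} For $t\le c_1$, let
$e=\int|\nabla u|^2>0$ and $D=\int|\nabla v|^q$. Morrey's inequality gives
$\|v\|_{L^\infty}\le CD^{1/q}$. Since $\nabla u=\frac qjv^{q/j-1}\nabla v$ and
$q>j$, it follows that $e\le CD^{2/j}$. Now \eqref{energy}, with $\zeta=1$ on $B_2$,
yields
\[
e(t_1)-e(t_0)\le-c\int_{t_0}^{t_1}e^{j/2},\qquad0\le t_0\le t_1\le c_1 .
\]
As $j>2$, Lemma \ref{lem-ode} gives $e(c_1)\le C$. Hence $\int u(c_1)^2\le C$ by
Poincar\'e's inequality. By H\"older's inequality,
\[
1=\int u(c_1)\le\Big(\int u(c_1)^{1-a}\Big)^{\frac1{1+a}}
\Big(\int u(c_1)^2\Big)^{\frac a{1+a}} .
\]
Since $|x|^{-d}\ge2^{-d}$ on $B_2$, we conclude that $y\ge y_*$ on $[c_1,T_w)$,
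for a constant $y_*=y_*(n,m,d)>0$.

\emph{Step 2: blow-up.} Let $\theta=\frac{j-2}{1-a}>0$. The term of \eqref{mono}
with coefficient $\lambda_i=1$ is
\[
Y=\int|x|^{-d-(q-2)}u^{(1-a)(1+\theta)} .
\]
For $K>0$, we apply H\"older's inequality inside and outside $B_K$:
\begin{align*}
y&\le Y^{\frac1{1+\theta}}\Big(\int_{B_K}|x|^{-d+\frac{q-2}\theta}\Big)^{\frac\theta{1+\theta}}
+\Big(\int u\Big)^{1-a}\Big(\int_{|x|>K}|x|^{-\frac da}\Big)^a\\
&\le C\big(K^{q-2}Y\big)^{\frac1{1+\theta}}+CK^{-d(1-a)} .
\end{align*}
Fix $K=K(n,m,d)$ so large that the last term is at most $y_*/2$. Then
$Y\ge cy^{1+\theta}$ on $[c_1,T_w)$, and \eqref{mono} gives
$y(t_1)-y(t_0)\ge c\int_{t_0}^{t_1}y^{1+\theta}$ there. By Lemma \ref{lem-ode},
\[
c\,\theta\,(t-c_1)\le y(c_1)^{-\theta}\le y_*^{-\theta}
\qquad\text{for all }t\in[c_1,T_w).
\]
Hence $T_w\le C$. Undoing the scaling gives $T_w\le c_3\tau(L)$.
\end{proof}

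\end{document}
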